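\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\begin{document}
\begin{center}
{\huge Spacetime Defects: Moving Torsion Loops}\\[3ex]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Exact spacetimes with zero curvature and with torsion concentrated on the world sheet of a moving loop are constructed. The Burgers vector can have any direction and size, and the tetrad is nondegenerate at every point off the sheet. No symmetry is required: the sheet can be any real-analytic oriented surface or a generic smooth one. Defects with rotational holonomy are also obtained. For a generic periodic loop, the exact range of time dislocations for which the tetrad can be periodic is found. Systems of loops and the motion of test particles are also considered.

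\vspace{4ex}

A line defect is a spacetime that is flat and free of torsion except on a two-dimensional world sheet, where the torsion or the curvature has a delta-function singularity. It is detected by its holonomy, the Poincar\'e transformation that inertial coordinates undergo when they are continued around the sheet. For a dislocation this is the translation by the Burgers vector. Straight defects are described in \cite{gl,tod}, and their ten Volterra types are listed in \cite{ps}.

Letelier \cite{let} showed that a dislocation can have any shape if its world sheet is a cylinder with the Burgers vector along the generators. His closed loops in ordinary space are therefore static and carry a time dislocation. Krasnikov \cite{kra} obtained curved, closed and accelerated defects by cutting and regluing. There a discrete symmetry is enough, but the sheet must still be invariant under the holonomy. (His branching defects have arbitrary shape, but trivial holonomy around the sheet.) Without symmetry, defects can be described by multivalued coordinates when the Burgers vector is infinitesimal \cite{kle}. When it is finite the usual tetrad degenerates near the defect, and one removes a core \cite{ps,km}. For a straight edge dislocation the core can be reduced to a slit \cite{kms}. The aim of this letter is to dispense with the symmetry of the sheet, for finite Burgers vector and without removing a tube. The results are the statements (I), (II) and (III) below.

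Let $W$ be a smooth, oriented, properly embedded surface in $\R^4$. It may have several components, and it may describe loops that split and join. Such a surface is the transversal zero set of a section of a complex line bundle, and on $\R^4$ the bundle is trivial. Hence $W=\{\zeta=0\}$ for a smooth complex function $\zeta$ whose differential has rank two on $W$, and
\begin{equation}
A_0=\frac{1}{2\pi}\,d\arg\zeta ,\qquad
dA_0=\delta_W\equiv\delta^{(2)}(\zeta)\,d\Re\zeta\wedge d\Im\zeta .
\end{equation}
We call a one-form $A$ a {\em potential} if it is smooth off $W$, locally integrable on $\R^4$, and satisfies $dA=\delta_W$. If $\varphi$ is smooth off $W$ and locally bounded on $\R^4$, with locally integrable gradient, then $A_0+d\varphi$ is a potential. Indeed, a cutoff $\kappa_\epsilon$ that removes the tube $|\zeta|<\epsilon$ can be chosen with $\int|d\kappa_\epsilon|=O(\epsilon)$ on compact sets, so $d\varphi$ is the local $L^1$ limit of the closed forms $d(\kappa_\epsilon\varphi)$.

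Let $\xi^a=M^a{}_c\,x^c+b^a$ be a Killing vector of Minkowski space, with flow $\Phi_s$, and let $\beta>0$. We take the metric $ds^2=\eta_{ac}\,\omega^a\omega^c$, with tetrad and connection
\begin{equation}
\omega^a=dx^a+\beta\,\xi^aA,\qquad \omega^a{}_c=\beta M^a{}_c\,A ,
\label{tet}
\end{equation}
which for a plane $W$ and $A=A_0$ are the Volterra distortions of \cite{ps}. Since $A\wedge A=0$, Cartan's structure equations involve no ill-defined product, and they give
\begin{equation}
T^a=\beta\,\xi^a\,\delta_W,\qquad R^a{}_c=\beta M^a{}_c\,\delta_W .
\label{TR}
\end{equation}
For $M=0$ we have a Weitzenb\"ock space with Burgers vector $\beta b$. Off $W$ we can write $A=df$ with $f$ multivalued. Then
\begin{equation}
X=\Phi_{\beta f(x)}(x)
\label{X}
\end{equation}
gives inertial coordinates, and the holonomy is $\Phi_\beta$.

All this presupposes that the $\omega^a$ are independent. We have
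\begin{equation}
\omega^0\wedge\omega^1\wedge\omega^2\wedge\omega^3=D\,d^4x,\qquad D=1+\beta A(\xi),
\end{equation}
and we call the tetrad {\em regular} if $D>0$ everywhere off $W$. In both families of \cite{let}, $A(\xi)=0$. In general,
\[
2\pi A_0(\xi)=\Im\,(\xi\zeta/\zeta)
\]
takes all real values in every neighborhood of a point where $\xi$ is not tangent to $W$. So the choice $A=A_0$ gives a degenerate metric, however small $\beta$ is. For instance, the straight edge dislocation of \cite{ps} has $D=1-\beta x^2/(2\pi\varrho^2)$, where $\varrho$ is the distance to the $x^3$-axis. The problem is to find a potential for which $A(\xi)$ is bounded below. The difficulty lies at the points where $\xi$ becomes tangent to $W$, such as the points at which a loop with a time dislocation is momentarily at rest.

Suppose that $\xi$ does not vanish on $W$. We call $W$ {\em tame} if each of its components has one of the following properties:
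\begin{itemize}
\item[(a)] it is real-analytic;
\item[(b)] it has finite contact with $\xi$, i.e., at each of its points some derivative $\xi^k\zeta$ is different from zero;
\item[(c)] it is invariant under the flow of $\xi$.
\end{itemize}
The equations $\xi\zeta=\xi^2\zeta=0$ are four real conditions on a point of a surface. By Thom's transversality theorem \cite{gg}, a generic smooth $W$ therefore satisfies (b). The cylinders of \cite{let} satisfy (c).

We first work near one point $p$ of a tame sheet, in analytic coordinates $(\tau,y)$, $y\in\R^3$, centered at $p$ and such that $\xi=\partial_\tau$. The idea is to make $\tau$ complex and treat each complex zero of a defining function as a straight edge dislocation.

For small $r>0$, let $I=(-r/2,r/2)$, and let $0\le\chi\le1$ be a smooth function of $w\in\C$ equal to one for $|w|\le r$ and to zero for $|w|\ge2r$. We claim that there are a ball $B$ about $y=0$ and a smooth function $F(w,y)$, holomorphic in $w$ for $|w|<3r$, with two properties. First, $F(\tau,y)$ defines $W$ near $p$, with differential of rank two and the same orientation as $\zeta$. Second, whenever $F(\cdot,y)\not\equiv0$, its zeros $\lambda_j(y)$ in $|w|\le 2r$, repeated according to multiplicity, are bounded in number independently of $y\in B$, and
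\begin{equation}
\Big|\,\frac{\partial_\tau F}{F}-\sum_j\frac{\chi(\lambda_j)}{\tau-\lambda_j}\,\Big|\le C
\qquad\text{on }(I\times B)\setminus W .
\label{log}
\end{equation}

In case (c) we take $F$ independent of $w$, and there are no $\lambda_j$.

In case (b) we use Malgrange's preparation theorem (\cite{hor}, Theorem 7.5.5). It states that if the smooth complex function $\zeta(\tau,y)$ has a zero of order $k$ in $\tau$ at the origin, then near the origin
\begin{equation}
\zeta=c(\tau,y)F(\tau,y),\qquad F(w,y)=w^k+a_{k-1}(y)w^{k-1}+\dots+a_0(y),
\label{prep}
\end{equation}
with $c$ and $a_j$ smooth, $c\neq0$ and $a_j(0)=0$. For small $B$ all the roots lie in $|w|<r$, and the left side of (\ref{log}) is zero.

In case (a) we take an analytic defining function $F=\sum_ja_j(y)w^j$ and use the Bautin ideal argument, as in \cite{fy}. In the Noetherian local ring of convergent power series in $(w,y)$, the $a_j$ generate an ideal with finitely many generators $a_0,\dots,a_k$. The series $\sum_{j>k}a_jw^{j-k-1}$ belongs to this ideal modulo every power of $w$, so it belongs to the ideal by Krull's intersection theorem. Thus
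\[
F=\sum_{j\le k}a_j(y)\,[\,w^j+w^{k+1}v_j(w,y)\,]
\]
with $v_j$ analytic. Up to a constant factor, every nonzero $F(\cdot,y)$ is then a member of the family
\[
\sum_{j\le k}\alpha_j\,[\,w^j+w^{k+1}v_j(w,y)\,],\qquad |\alpha|=1,\quad y\in\bar B .
\]
This family is compact, and no member vanishes identically. Given a member, choose a circle of radius between $2r$ and $3r$ on which it has no zero. Inside the circle, all nearby members are the product of a monic polynomial of fixed degree and a nonvanishing factor, both varying continuously. The expression in (\ref{log}) is the logarithmic derivative of that factor plus $\sum_j(1-\chi(\lambda_j))/(\tau-\lambda_j)$, summed over the zeros inside the circle. Both terms are bounded, and compactness proves the claim.

Now define, for $0\le\theta\le2\pi$,
\begin{equation}
g(\theta)=H(\theta)-\frac{\theta}{2\pi},\qquad
H(\theta)=\begin{cases}0,&0\le\theta\le\pi,\\ \frac12(1+\cos\theta),&\pi\le\theta\le2\pi .\end{cases}
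\end{equation}
The function $g$ extends to a periodic $C^1$ function with $|g|\le1$. Replacing $\theta/2\pi$ by $H$ is a smeared version of the classical insertion of an extra half-plane. Put $\theta_j=\arg(\tau-\lambda_j)$ and
\begin{equation}
S=\sum_j\chi(\lambda_j)\,g(\theta_j),\qquad
\varphi_p=\frac{\arg F-\arg\zeta}{2\pi}+S .
\label{phi}
\end{equation}
If $F(\cdot,y)\equiv0$, the whole segment $I\times\{y\}$ lies in $W$. So $S$ is defined everywhere on $\Omega=(I\times B)\setminus W$. It is bounded, and $S$ and $\partial_\tau S$ are continuous because the zeros vary continuously. Also $F=L\zeta$, where $L$ is a smooth real $2\times2$ matrix with positive determinant. Hence, on a small box, $\arg F-\arg\zeta$ is single-valued and bounded, and its gradient is $O(1/|\zeta|)$, which is integrable. Using
\[
\partial_\tau\theta_j=\frac{\Im\lambda_j}{|\tau-\lambda_j|^2},\qquad
H'(\theta_j)=\frac{(\Im\lambda_j)_+}{2|\tau-\lambda_j|},
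\]
where $(\cdot)_+$ is the positive part, we get from (\ref{log})
\begin{equation}
A_0(\partial_\tau)+\partial_\tau\varphi_p\ \ge\ Q-\frac{C}{2\pi},\qquad
Q=\sum_j\chi(\lambda_j)\frac{(\Im\lambda_j)_+^2}{2|\tau-\lambda_j|^3}\ \ge0 .
\label{key}
\end{equation}
In case (b) the left side is exactly $Q$.

The zeros are not differentiable where they collide, so the gradient of $S$ needs attention. We show that it is a finite measure on $\Omega$. For the $\tau$-derivative this is clear, since each zero contributes at most $3/2$ to $\int|\partial_\tau S|\,d\tau$. For the others, consider
\[
Z=\{(w,y):\ |w|<3r,\ y\in B,\ F(w,y)=0\}.
\]
If $r$ and $B$ are small, the derivative of $F$ with respect to $(\Re w,y)$ has rank two throughout. Then $Z$ is a smooth three-manifold on which $d\Im w\ne0$. Therefore $\tau-w$ is a submersion from $I\times Z$ to $\C$, and $1/|\tau-w|$ is integrable on $I\times Z$.

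The projection $Z\to B$ is singular exactly where $\partial_wF=0$, so by Sard's theorem the zeros are simple for almost every $y$. Since $F$ is holomorphic in $w$, the orientation that $F$ induces on $Z$ is preserved by the projection at every nonsingular point. A sum over zeros thus becomes an integral over $Z$ with no signs. With $G=\chi(w)\,g(\arg(\tau-w))$ and a test function $h$ supported in $\Omega$, Stokes' theorem gives
\begin{align}
\int S\,\frac{\partial h}{\partial y^1}\,d\tau\,d^3y
&=\int_{I\times Z}G\,d\tau\wedge dh\wedge dy^2\wedge dy^3\nonumber\\
&=\pm\int_{I\times Z}h\,dG\wedge d\tau\wedge dy^2\wedge dy^3 .
\end{align}
As $|dG|\le\mathrm{const}/|\tau-w|$, this is bounded by a constant times $\sup|h|$. The same holds for $y^2$ and $y^3$.

We can now smooth $\varphi=\varphi_p$ by the method of Meyers and Serrin \cite{ms}. Let $\kappa_l$, $l\geq 1$, be a locally finite partition of unity on $\Omega$ with compact supports, and set
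\begin{equation}
\tilde\varphi=\sum_l\rho_l*(\kappa_l\varphi).
\label{moll}
\end{equation}
The mollifiers $\rho_l$ are taken so narrow that the sum stays locally finite in $\Omega$, and that each of the continuous functions $\kappa_l\varphi$, $\partial_\tau(\kappa_l\varphi)$ and $\varphi\nabla\kappa_l$ changes by less than $2^{-l}\epsilon$. Then $\tilde\varphi$ is smooth, and $\tilde\varphi$ and $\partial_\tau\tilde\varphi$ are within $\epsilon$ of $\varphi$ and $\partial_\tau\varphi$. Moreover,
\[
\nabla\tilde\varphi=\sum_l\rho_l*(\kappa_l\nabla\varphi)
+\sum_l\big[\rho_l*(\varphi\nabla\kappa_l)-\varphi\nabla\kappa_l\big]
\]
is integrable on $\Omega$. Thus near each point of $W$ we have a bounded function, smooth off $W$ and with integrable gradient, whose differential added to $A_0$ makes the $\xi$-component bounded below.

To pass to the whole of $\R^4$, cover it by such boxes and by the complement of $W$, on which we use the function zero. Let $\kappa_\nu$ be a subordinate locally finite partition of unity with compact supports, and let $\varphi_\nu$ be the corresponding functions. Then $A_1=A_0+d\sum_\nu\kappa_\nu\varphi_\nu$ is a potential, and
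\begin{equation}
A_1(\xi)=\sum_\nu\kappa_\nu\,[A_0(\xi)+\xi\varphi_\nu]+\sum_\nu\varphi_\nu\,\xi\kappa_\nu\ \ge\ -m
\label{A1}
\end{equation}
for some function $m\ge0$ that is smooth on all of $\R^4$. The last sum is locally bounded because the $\varphi_\nu$ are bounded. Neither $A_1$ nor $m$ depends on $\beta$. So $A_1$ already gives a regular tetrad in any given bounded region when $\beta$ is small. This covers, for example, a pure rotation or boost whose fixed plane misses $W$.

Suppose now that $\xi$ has no zeros at all. Then $b$ is not in the range of $M$, so there is a linear function $\tau$ with $\tau\circ M=0$ and $\tau(b)=1$. It satisfies $\xi\tau=1$, and $x=\Phi_\tau(y)$ with $y\in\ker\tau$ defines global coordinates in which $\xi=\partial_\tau$. Choose a smooth function $0\le q(s)\le1$, equal to zero for $s\le1/4$ and to one for $s\ge1/2$, and put
\begin{equation}
A=A_1+d\psi,\qquad \psi(\tau,y)=\int_0^\tau m\,q(\beta m)\,d\tau' .
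\label{psi}
\end{equation}
Then $D\ge1-\beta m\,[1-q(\beta m)]\ge1/2$. On any bounded set, $\psi=0$ for small $\beta$. We have proved:

\medskip\noindent
(I) {\em Let $\xi$ be a Killing vector without zeros, in particular any nonzero constant vector, and let $W$ be tame. For every $\beta>0$ there is a potential for which the tetrad (\ref{tet}) has $D\ge1/2$ everywhere off $W$. The torsion and curvature are given by (\ref{TR}). On each bounded region the potential is independent of $\beta$ when $\beta$ is small.}
\medskip

The shape of $W$ in (I) is not a coordinate effect. Let $K$ be the set of limit points of the inertial coordinates, on all their branches, as $x$ tends to points of $W$. By (\ref{X}), $X=(\tau+\beta f,y)$, and $f$ takes all real values when it is continued along any small circle around $W$. Hence $K$ is exactly the union of the orbits of $\xi$ through $W$, a set of zero four-volume. Every other orbit is mapped onto a complete orbit of Minkowski space, since $D\ge1/2$. For small $\beta$, the branch $0\le\arg\zeta<2\pi$ also has $X-x=O(\beta)$ on bounded regions, so the defect follows the prescribed motion to within a distance of order $\beta$.

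Where $\xi$ is transverse to $W$, the set $K$ is three-dimensional. This is the analogue of the slit of an edge dislocation. In any flat spacetime with holonomy $\Phi_\beta$, the set $K$ is invariant under $\Phi_\beta$. So it can reduce to $W$ only for an invariant sheet, which is the situation of \cite{let,kra}.

Tameness cannot simply be dropped from (I). Take $\xi=\partial_\tau$ and the smooth sheet
\begin{equation}
\zeta=y^1+iy^2-e(\tau),\qquad e(\tau)=\exp(-1/\tau^2+i/\tau),\quad e(0)=0 .
\end{equation}
Let $s^{-1}$ be a large odd multiple of $\pi$. The segment $\gamma$ given by $y=(e^{-1/s^2},0,0)$, $|\tau|\le1$, misses $W$. On $|\tau|\le s$ we have $\Re\zeta\ge0$, and on $s\le|\tau|\le1$ we have $\Re[-\zeta/e(\tau)]\ge0$. Therefore $\int_\gamma A_0=-1/(\pi s)+O(1)$. Any other potential differs from $A_0$ by the differential of a function that is smooth off $W$, and the end points of $\gamma$ converge to points off $W$. Hence $\int_\gamma D\,d\tau\to-\infty$ as $s\to0$, and no tetrad (\ref{tet}) is regular for any $\beta>0$.

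From here on we take $\xi=b$ constant, so that the curvature vanishes identically. The forms $\omega^a\wedge\omega^c$ are linear in $A$, and
\begin{equation}
d(\omega^a\wedge\omega^c)=\beta\,\delta_W\wedge(b^adx^c-b^cdx^a).
\end{equation}
Thus the Einstein--Cartan equations hold in the sense of distributions, with zero canonical energy-momentum and a spin current that is a measure on $W$.

Let $W$ describe closed loops, so that it lies in a region $|{\bf x}|<R(t)$ with $R$ smooth. The outside of this region is simply connected, so $\log\zeta$ is single-valued there and can be cut off. After enlarging $R$ we may therefore assume that $\zeta=1$, $A_1=0$ and $m=0$ for $|{\bf x}|\ge R(t)$.

If $b=\partial/\partial x^3$, we take $\tau=x^3$. Then $\psi$ vanishes outside a cylinder of radius $R(t)$, and $|\psi|\le N(t)$ for some smooth $N$. Multiply $\psi$ by $\kappa(\tau/\ell(t))$, where $\kappa=1$ on $[-1,1]$, $\kappa=0$ outside $[-2,2]$, $|\kappa'|\le2$, and $\ell$ is smooth with $\ell\ge\max(R,8\beta N)$. This changes $D$ by at most $1/4$, and only where $D$ was equal to one. The resulting spacetime is exactly Minkowskian outside a bounded region at each time. Since $\omega^0=dt$, it has a global time function and no closed causal curves, unlike the closed loops of \cite{let}.

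Let us next consider a closed loop ${\bf x}(t,\sigma)$ that moves with period $P$. We work on $(\R/P\Z)\times\R^3$, where complex line bundles are again trivial. After multiplying $\zeta$ by a power of $e^{2\pi it/P}$, we can arrange as before that $\zeta=1$ for $|{\bf x}|\ge R$. We ask for a regular periodic tetrad with $A=0$ outside a fixed ball. If $b$ is not along the $t$-axis, we take for $\tau$ a linear function of ${\bf x}$ alone. Then (\ref{psi}) is periodic and bounded, and the cutoff just described, with a large constant $\ell$, gives such a tetrad for every $\beta$.

For $b=\partial_t$ there is an obstruction. In this case we allow $\beta$ to have either sign. Let $\Sigma\subset\R^3$ be the surface swept by the loop, and for ${\bf x}\notin\Sigma$ let $n({\bf x})$ be the winding number of $\zeta(t,{\bf x})$ in one period. This is the index of ${\bf x}$ with respect to $\Sigma$: it vanishes far away and changes by $\pm1$ across each sheet of $\Sigma$. For a periodic potential that vanishes far away, $A-A_0$ is closed and has zero integral over the $t$-circles. So regularity requires
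\begin{equation}
\int_0^PD\,dt=P+\beta\,n({\bf x})>0\qquad\text{for all }{\bf x}\notin\Sigma .
\label{cond}
\end{equation}

We show that (\ref{cond}) is also sufficient for a generic motion. By this we mean that the map ${\bf x}(t,\sigma)$ of the torus is an immersion with normal crossings, except for finitely many cross-caps that lie on no other sheet. Such maps form an open dense set \cite{gg}. The order of contact of $W$ with $\partial_t$ is one where the map is an immersion. It is two at a cross-cap, because in the normal form $(u,v^2,uv)$ no regular curve through the origin has an image that vanishes to third order. Reversing the orientation of $W$ if necessary, we assume $\beta>0$.

Fix ${\bf x}_0$. Let the circle ${\bf x}={\bf x}_0$ meet $W$ at the times $t_i$, with orders of contact adding up to $k$. Take the functions $\varphi_i$ and $Q_i$ of (\ref{phi}) and (\ref{key}), built from (\ref{prep}) at these points. Take also cutoffs $\kappa_i(t)$ with small disjoint supports, equal to one near $t_i$. For $\varphi=\sum_i\kappa_i\varphi_i$ and ${\bf x}$ near ${\bf x}_0$,
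\begin{equation}
\begin{aligned}
A_0(\partial_t)+\partial_t\varphi&=\sum_i\kappa_iQ_i+E,\\
E&=\Big(1-\sum_i\kappa_i\Big)A_0(\partial_t)+\sum_i\kappa_i'\varphi_i .
\end{aligned}
\label{E}
\end{equation}
The function $E$ is continuous, because it vanishes near the $t_i$.

Each root in the upper half-plane contributes exactly one to $\int_{\R}Q_i\,dt$, and this contribution concentrates at $t_i$ as ${\bf x}\to{\bf x}_0$. Let $U({\bf x})$ be the total number of such roots, so that $0\le U\le k$. Integrating (\ref{E}) over a period, we see that the integer $n-U$ tends to
\[
n_*=\int_0^PE(t,{\bf x}_0)\,dt .
\]
Hence $n=n_*+U$ near ${\bf x}_0$, off $\Sigma$. In particular $n$ takes only finitely many values in $\R^3$, and it has a minimum $n_{\min}\le0$.

Now $n$ takes $k+1$ different values in every neighborhood of ${\bf x}_0$. This is clear when $k$ sheets cross normally at ${\bf x}_0$, and it holds at a cross-cap because a cross-cap is a limit of double points. Therefore $n_*$ is itself a value of $n$, and $n_*\ge n_{\min}$.

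Add to $\varphi$ a smooth periodic function of $t$ whose derivative is within $\epsilon$ of $n_*/P-E(t,{\bf x}_0)$. Since $Q_i\geq 0$, for all $t$ and all ${\bf x}$ close enough to ${\bf x}_0$ we then have
\begin{equation}
A_0(\partial_t)+\partial_t\varphi\ \ge\ n_{\min}/P-2\epsilon .
\end{equation}
For $|{\bf x}|>R$ this holds with $\varphi=0$. We join these functions with a finite partition of unity in ${\bf x}$ alone, which preserves the inequality, and smooth the result as in (\ref{moll}). This gives $D\ge1+\beta(n_{\min}/P-3\epsilon)$, which is positive for small $\epsilon$ by (\ref{cond}). Thus:

\medskip\noindent
(II) {\em A tame loop moving with period $P$ admits a regular tetrad (\ref{tet}), of period $P$ and Minkowskian outside a fixed ball, for every Burgers vector that is not along the $t$-axis. For the Burgers vector $\beta\,\partial_t$ and a generic periodic motion, such a tetrad exists if and only if $P+\beta n({\bf x})>0$ for all ${\bf x}$ off the swept surface.}
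\medskip

As an example, take the ring $\varrho-R_0+ix^3=\epsilon\,e^{-2\pi it/P}$, with $0<\epsilon<\min(R_0,P/2\pi)$, oriented by the difference of the two sides. It sweeps an embedded torus, with $n=-1$ inside and $n=0$ outside. It can carry the time dislocation $\beta$ in the sense of (II) precisely when $\beta<P$. A static ring is subject to no such limit.

Loops with independent Burgers vectors cannot simply be superposed, because the determinant is then nonlinear in the potentials. Let $W_1,\dots,W_J$ be disjoint sheets of closed loops with a common period, and let $W_j$ have finite contact with the constant vector $b_j$. We set
\begin{equation}
\omega^a=dx^a+\beta\sum_jb_j^aA_j,\qquad A_j=A_{0,j}+d\varphi_j,\qquad\omega^a{}_c=0 ,
\end{equation}
with the $\varphi_j$ supported in disjoint periodic tubes around the $W_j$. Outside the tubes the $A_j$ are bounded. In the tube of $W_j$, the forms
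\[
\vartheta^a=dx^a+\beta\sum_{i\ne j}b_i^aA_{0,i}
\]
are smooth and closed, and they are independent for small $\beta$. If the vector field $V$ is defined by $\vartheta^a(V)=b_j^a$, then
\begin{equation}
\det\omega=[1+\beta A_j(V)]\det\vartheta .
\end{equation}
Locally $\vartheta^a=dY^a$, where the coordinates $Y$ depend smoothly on $\beta$ and equal $x$ at $\beta=0$. In these coordinates $V$ is constant. Apply (\ref{prep}) in them, counting $\beta$ among the parameters $y$. The size of the boxes, the bound on $\varphi_p$ and the lower bound (\ref{key}) are then uniform for small $\beta$, and they remain so after smoothing. A fixed finite partition of unity gives, as in (\ref{A1}), $A_j(V)\ge-m$ with a constant $m$ independent of $\beta$. Hence:

\medskip\noindent
(III) {\em For such a system of loops, linked or not, and for all small $\beta$, there is a periodic tetrad that is nondegenerate off the sheets and Minkowskian outside a fixed ball, with zero curvature and torsion $T^a=\beta\sum_jb_j^a\,\delta_{W_j}$.}
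\medskip

We turn to test particles in the spacetimes (\ref{tet}) with constant $\xi$. Off $W$ the torsion vanishes, so autoparallels and geodesics coincide, and they are straight lines in the coordinates (\ref{X}). With a dot for the derivative with respect to an affine parameter, their equations are
\begin{equation}
\ddot y=0,\qquad D\,\dot\tau+\beta A(\partial_{y^i})\,\dot y^i=\mathrm{const}.
\end{equation}
Regularity is just the condition that the second equation can always be solved for $\dot\tau$. There is no deflection, but two particles that pass on opposite sides of the string acquire the relative displacement $\beta b$. For the periodic time dislocation of (II), the lines ${\bf x}=\mathrm{const}$ off $\Sigma$ are timelike geodesics, and by (\ref{cond}) a clock on one of them measures the period of the loop to be $P+\beta n({\bf x})$. The limit in (II) is reached when one of these periods shrinks to zero.

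To summarize, a torsion loop need not be static or symmetric. Every analytic motion and every generic smooth motion can carry any Burgers vector in an exact spacetime of zero curvature whose metric is nondegenerate off the world sheet. For generic periodic motions, the only obstruction to a periodic tetrad of the form (\ref{tet}) is the winding-number inequality (\ref{cond}). No equation of motion has been imposed on the loop. Whether the restriction to small $\beta$ in (III) can be removed is left open.

\end{document}
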